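\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage[margin=1in]{geometry}
\renewcommand{\d}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathrm i}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathbbm 1}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\W}{\mathbb W}
\renewcommand{\P}{\mathbf P}
\renewcommand{\O}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Gi}{\operatorname{Gi}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The hard-edge tacnode process for Bessel bridges of arbitrary index}
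\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
We study $N$ non-intersecting Bessel bridges of index $\alpha$ whose limit shape touches the wall at the origin. For every $\alpha>-1$ we prove that the multi-time correlation kernel converges, and we express the limit through the Jost solution of a Schr\"odinger operator with a Painlev\'e~II potential. For $|\alpha|<1$ we also give a resolvent formula in terms of classical special functions. On compact time intervals, the lowest paths converge in total variation to a line ensemble with the Bessel Gibbs property. At the two ends of the critical window the kernel degenerates to the extended Airy and Bessel kernels.
\end{abstract}

\section{Introduction}

The local behaviour of a large system of non-intersecting paths depends on the geometry of its limit shape. At a free boundary one finds the Airy line ensemble~\cite{PS02,CH14}, and along a wall the extended Bessel kernel~\cite{TW04,Wu23}. Two groups of paths which just touch produce the tacnode process~\cite{AFvM13,DKZ11,Joh13}. If a single group just touches a wall, the limit is called the hard-edge tacnode process.

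The basic model for this geometry consists of Bessel bridges, whose index $\alpha>-1$ measures the repulsion from the wall. The following results are available.

\smallskip
(a) Delvaux~\cite{D13} obtained the limit at a single time, for all $\alpha>-1$ and an even number of paths, in terms of a $4\times4$ Riemann--Hilbert problem. The large gap asymptotics of this limit are studied in~\cite{LYZ24}.

\smallskip
(b) Delvaux and Vet\H o~\cite{DV15} found a multi-time kernel for integer $\alpha\ge0$. Their formula contains the inverse of an $\alpha\times\alpha$ matrix, whose existence they establish for part of the parameter range. They point out that their asymptotic analysis does not apply to non-integer $\alpha$.

\smallskip
(c) Ferrari and Vet\H o~\cite{FV17} treated Brownian bridges conditioned not to cross a threshold, which is the case $\alpha=1/2$. They proved convergence of the multi-time kernel to an Airy resolvent expression, and of the probability that the extreme path avoids an $H^1$ barrier. They later found the same limit in the restricted Aztec diamond~\cite{FV21}. Liechty and Wang~\cite{LW17} obtained multi-time kernels for Brownian bridges between absorbing or reflecting walls, corresponding to $\alpha=\pm1/2$, and single-time formulas for half-integer $\alpha$.

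\smallskip
To our knowledge, the existence of the multi-time limit was open for all other $\alpha$. In this paper we prove it for the whole range $\alpha>-1$, with one formula for the kernel and with no condition on the parity of $N$ or on the ratio of the starting and ending points (Theorem~\ref{thm:kernel}). We then show that the paths themselves converge, in total variation (Theorem~\ref{thm:paths}). The resolvent formula of~\cite{FV17} extends to $|\alpha|<1$ once the Airy function is replaced by a combination of the Airy and Scorer functions (Theorem~\ref{thm:resolvent}). Finally we prove the transitions to the extended Airy and Bessel kernels (Theorem~\ref{thm:transitions}). The second one was predicted in~\cite{FV17} for $\alpha=1/2$.

We do not use a Riemann--Hilbert analysis. The paths are biorthogonalized by generalized Charlier polynomials, whose weight is positive for all $\alpha>-1$. Their recurrence coefficients are known to satisfy the alternate discrete Painlev\'e~II equation~\cite{SVA12,LDFZ22}. A maximum principle of Keller--Osserman type and one elementary inequality force the relevant solution to converge to the Hastings--McLeod solution. The Jacobi matrix then converges to a Schr\"odinger operator, and a bound of Bernstein--Walsh type lets us reach all times by analytic continuation. The generalized eigenfunctions of this operator solve the Flaschka--Newell Lax pair~\cite{FN80}. Up to scaling, they are the functions found by Claeys and Kuijlaars~\cite{CK08} for random matrices in which a soft edge meets a hard edge. For the convergence of paths we use a determinantal expansion on path space, in the spirit of the path integral kernels of~\cite{BCR15}.

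\paragraph{Outline:}
The results are stated in Section~\ref{s:results}. Section~\ref{s:operator} describes the limiting operator and proves the resolvent formula. Section~\ref{s:finite} deals with finite $N$. The limits of the kernel are computed in Section~\ref{s:asymptotics}, and that of the paths in Section~\ref{s:paths}. The proofs of three lemmas are deferred to Section~\ref{s:lemmas}.

\section{Model and main results}\label{s:results}

\subsubsection*{The model}
Throughout, $\alpha>-1$ is fixed and
\[
\nu=\alpha+\tfrac12,\qquad \beta=\alpha+1,\qquad
p_T(X,Y)=\frac{\sqrt{XY}}{2T}\,e^{-\frac{X^2+Y^2}{4T}}I_\alpha\Big(\frac{XY}{2T}\Big).
\]
The Bessel process with diffusion coefficient $2$ has generator $\partial_X^2+2\nu X^{-1}\partial_X$, is reflected at $0$ if $\alpha<0$, and has transition density $(Y/X)^\nu p_T(X,Y)$. For the standard Bessel process, $T$ is replaced by $t/2$.

Let $x_1(t)<\dots<x_N(t)$, $0<t<1$, be standard Bessel bridges from $a>0$ at time $0$ to $b>0$ at time $1$, conditioned not to intersect. As usual, this means that we condition bridges with distinct endpoints $a_i,b_i$ and let $a_i\to a$, $b_i\to b$.

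\subsubsection*{Finite $N$ result}
Put $c=ab/2$. Let $P_n$ be the orthonormal polynomials for the generalized Charlier weight
\begin{equation}\label{weight}
w(k)=\frac{c^{2k}}{k!\,\Gamma(k+\beta)},\qquad k=0,1,2,\dots,
\end{equation}
with leading coefficients $(-1)^n\varkappa_n$, $\varkappa_n>0$. With $\phi(a;t,x)=2^{\alpha/2}a^{-\nu}e^{a^2/2}p_{t/2}(a,x)$, define
\[
\Phi_n(t,x)=P_n\big(\tfrac a2\partial_a\big)\phi(a;t,x),\qquad
\Psi_n(t,x)=P_n\big(\tfrac b2\partial_b\big)\phi(b;1-t,x),
\]
where the coefficients of $P_n$ are not differentiated.

\begin{theorem}[Correlation kernel]\label{thm:finite}
The paths $x_1,\dots,x_N$ form a determinantal process with extended kernel
\[
-\id_{s<t}\,p_{(t-s)/2}(x,x')+\sum_{n=0}^{N-1}\Psi_n(s,x)\Phi_n(t,x').
\]
\end{theorem}

\subsubsection*{Large $N$ asymptotic results}
Let $a,b>0$ depend on $N$ in any way such that
\begin{equation}\label{critical}
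N^{-1/3}(ab-N)\to R\in\R.
\end{equation}
We rescale the paths by
\begin{equation}\label{scaling}
t_*=\frac a{a+b},\qquad \ell=\frac{(ab)^{1/3}}{a+b},\qquad
X^N_i(T)=\ell^{-1}x_i(t_*+2\ell^2T).
\end{equation}
For $a=b=\sqrt N+RN^{-1/6}/2$, this agrees asymptotically with the scaling of~\cite{FV17}. The rescaled paths have the kernel $-\id_{S<T}\,p_{T-S}(X,Y)+K_N(S,X;T,Y)$, where
\[
K_N(S,X;T,Y)=\ell\sum_{n=0}^{N-1}\Psi_n(t_*+2\ell^2S,\ell X)\,\Phi_n(t_*+2\ell^2T,\ell Y).
\]

We use one result about Painlev\'e~II, due to~\cite{HM80} for $\nu=0$ and contained in~\cite[Section~1.3 and Theorem~1.1]{CKV08} otherwise. For $\nu>-1/2$, the equation $q''=sq+2q^3-\nu$ has a real solution without real poles such that $sq(s)\to\nu$ as $s\to\infty$ and $q(s)\sim\sqrt{-s/2}$ as $s\to-\infty$. This is the Hastings--McLeod solution. The function $Q(r)=2^{2/3}q(2^{2/3}r)$ satisfies
\begin{equation}\label{PII}
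Q''=4rQ+2Q^3-4\nu.
\end{equation}
Define
\[
V=Q^2+Q',\qquad H=-\partial_r^2+V=(-\partial_r-Q)(\partial_r-Q).
\]
By Lemma~\ref{lem:PII} below, $V$ is integrable at $+\infty$. Hence for $\Re z\ge0$, $z\ne0$, there is a Jost solution $\psi(z,r)$, determined by
\[
H\psi=-z^2\psi,\qquad \psi(z,r)\sim e^{-zr}\quad\text{as }r\to\infty.
\]
Let $\Sigma$ be the upward oriented contour formed by the rays $1+e^{\pm\I\pi/3}\R_+$. Set
\begin{align}
F_r(T,X)&=\frac1{2\pi\I}\int_\Sigma\d z\,e^{z^3/3+Tz^2}\psi(z,r)\sqrt{2\pi zX}\,I_\alpha(zX),\label{defF}\\
\wh K_R(S,X;T,Y)&=\int_R^\infty\d r\,F_r(-S,X)F_r(T,Y),\label{defK}\\
\wh K^{\rm ext}_R(S,X;T,Y)&=-\id_{S<T}\,p_{T-S}(X,Y)+\wh K_R(S,X;T,Y).\notag
\end{align}

\begin{theorem}[The hard-edge tacnode kernel]\label{thm:kernel}
Let $\alpha>-1$ and assume \eqref{critical}. For every $\delta>0$, uniformly for $S,T$ in compact subsets of $\R$,
\[
\lim_{N\to\infty}\ \sup_{X,Y>0}\ (XY)^{-\nu}e^{-\delta(X^2+Y^2)}\big|K_N(S,X;T,Y)-\wh K_R(S,X;T,Y)\big|=0,
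\]
and $|\wh K_R(S,X;T,Y)|\le C_\delta(XY)^\nu e^{\delta(X^2+Y^2)}$.
\end{theorem}

For an interval $I=[T_-,T_+]$, let $\W$ be the $\sigma$-finite measure on $C(I,[0,\infty))$ given by the Bessel process with diffusion coefficient $2$ and initial measure $X^{2\nu}\d X$. For two paths $\omega,\omega'$ put
\begin{equation}\label{pathkernel}
\mathsf k(\omega,\omega')=\big(\omega(T_+)\,\omega'(T_-)\big)^{-\nu}\,\wh K_R\big(T_+,\omega(T_+);T_-,\omega'(T_-)\big).
\end{equation}

\begin{theorem}[The hard-edge tacnode line ensemble]\label{thm:paths}
For every $\alpha>-1$ and $R\in\R$ there are random continuous functions $0\le\cX_1<\cX_2<\cdots$ on $\R$ with the following properties, for all $m\ge1$ and all compact intervals $I$.
\begin{enumerate}
\item[(a)] Under \eqref{critical}, the law of $(X^N_1,\dots,X^N_m)$ on $C(I)^m$ converges in total variation to that of $(\cX_1,\dots,\cX_m)$.
\item[(b)] The ensemble is determinantal with extended kernel $\wh K^{\rm ext}_R$.
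\item[(c)] Given their values at the endpoints of $I$ and the rest of the ensemble, $\cX_1,\dots,\cX_m$ on $I$ are independent Bessel bridges with diffusion coefficient $2$, conditioned to avoid each other and $\cX_{m+1}$.
\item[(d)] For any bounded $h:I\to\R$, with $E^h=\{\omega:\omega(T)<h(T)\text{ for some }T\in I\}$,
\[
\P(\cX_1\ge h\text{ on }I)=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{(E^h)^n}\det[\mathsf k(\omega_i,\omega_j)]_{i,j=1}^n\,\d\W^{\otimes n}.
\]
\end{enumerate}
\end{theorem}

The Painlev\'e function can be eliminated from the kernel. Let $F^0_r(T,X)$ be the integral \eqref{defF} with $e^{-zr}$ in place of $\psi(z,r)$. With Scorer's function $\Gi(x)=\frac1\pi\int_0^\infty\sin(t^3/3+xt)\,\d t$, define
\[
\Omega(x)=2^{-1/3}\big(\sin(\pi\alpha)\Ai(2^{-1/3}x)-\cos(\pi\alpha)\Gi(2^{-1/3}x)\big),
\]
and let $\Omega_R$ be the operator on $L^2(\R_+)$ with kernel $\Omega(2R+\xi+\zeta)$.

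\begin{theorem}[Resolvent formula]\label{thm:resolvent}
If $|\alpha|<1$, then $\id-\Omega_R$ is invertible for all $R\in\R$, and
\[
\wh K_R(S,X;T,Y)=\int_{\R_+}\!\d\xi\int_{\R_+}\!\d\zeta\,F^0_{R+\xi}(-S,X)\,(\id-\Omega_R)^{-1}(\xi,\zeta)\,F^0_{R+\zeta}(T,Y).
\]
\end{theorem}

Write $\Ai^{(T)}(x)=e^{2T^3/3+Tx}\Ai(T^2+x)$. For $\alpha=1/2$ one has $F^0_r(T,X)=\Ai^{(T)}(r-X)-\Ai^{(T)}(r+X)$, and we recover the kernel of~\cite{FV17}, whose space variable is $U=-X$.

\begin{remark}\label{rem:darboux}
Every other index is reached from $|\alpha|<1$ by finitely many Darboux transformations. The potential for the index $\alpha+1$ is $Q^2-Q'$ (see the comment after Proposition~\ref{prop:transform}), so its Jost solution is $z^{-1}(Q-\partial_r)\psi$. Here $Q$ is recovered from $\psi$ by $V=\psi''/\psi-z^2$ and $2(V+2r)Q=V'+4\nu$.
\end{remark}

\begin{remark}
Up to conjugation and a change of variables, the kernels of~\cite{D13} and~\cite{DV15} are limits of the same finite $N$ kernels as ours. Wherever they are defined, they therefore describe the process of Theorem~\ref{thm:paths}. We do not attempt a direct algebraic comparison.
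\end{remark}

\begin{theorem}[Airy and Bessel limits]\label{thm:transitions}
Let $\alpha>-1$ and $S,T\in\R$. Locally uniformly in $X,Y\in\R$,
\begin{multline}\label{Airylimit}
\lim_{R\to\infty}\wh K^{\rm ext}_R(S,R+X;T,R+Y)\\
=-\id_{S<T}\frac{e^{-\frac{(X-Y)^2}{4(T-S)}}}{\sqrt{4\pi(T-S)}}+\int_0^\infty\d r\,\Ai^{(-S)}(r-X)\Ai^{(T)}(r-Y).
\end{multline}
Locally uniformly in $X,Y>0$,
\begin{multline}\label{Bessellimit}
\lim_{L\to\infty}\frac1L\wh K^{\rm ext}_{-L^2/2}\Big(\frac S{L^2},\frac XL;\frac T{L^2},\frac YL\Big)\\
=-\id_{S<T}\,p_{T-S}(X,Y)+\sqrt{XY}\int_0^1\d\kappa\,\kappa\,e^{(S-T)\kappa^2}J_\alpha(\kappa X)J_\alpha(\kappa Y).
\end{multline}
\end{theorem}

The first limit is the kernel of the curves $T^2-\mathcal A_i(T)$, where $\mathcal A$ is the Airy line ensemble. The second is the extended Bessel kernel.

\section{The limiting operator and the resolvent formula}\label{s:operator}

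We need the following facts about $Q$, which are proved in Section~\ref{s:lemmas}.

\begin{lemma}\label{lem:PII}
(a) As $r\to-\infty$, $V(r)\sim2|r|$. As $r\to\infty$, $Q=\O(r^{-1})$ and $Q',V=\O(r^{-2})$.

(b) $Q$ is the only real solution of \eqref{PII} on $\R$ which satisfies
\begin{equation}\label{conditions}
Q(r)=\O\big((1+|r|)^{1/2}\big)\qquad\text{and}\qquad Q^2-Q'+2r\ge0.
\end{equation}
\end{lemma}

In particular $V$ is bounded below, so $H$ is essentially self-adjoint on $C_c^\infty(\R)$. The factorization gives $H\ge0$. The function $\mathsf m(z,r)=e^{zr}\psi(z,r)$ solves the Volterra equation
\[
\mathsf m(z,r)=1+\int_r^\infty\d s\,\frac{1-e^{-2z(s-r)}}{2z}V(s)\,\mathsf m(z,s).
\]
By iteration, $\mathsf m$ is analytic in $\Re z>0$, continuous up to the imaginary axis except at $0$, and
\begin{equation}\label{jostbound}
|\mathsf m(z,r)-1|\le\exp\Big(|z|^{-1}\int_r^\infty|V|\Big)-1.
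\end{equation}
Also $\partial_r\mathsf m\to0$ as $r\to\infty$, locally uniformly in $z$. Put
\[
E(z,r)=e^{z^3/3}\psi(z,r),\qquad G_r(T)=\frac1{\sqrt\pi\,\I}\int_\Sigma\d z\,z^\nu e^{Tz^2}E(z,r).
\]
By \eqref{jostbound}, $F_r$ and $G_r$ are entire in $T$ and are $\O(e^{-r})$ as $r\to\infty$, locally uniformly in $T$. The power series of $I_\alpha$ gives
\begin{equation}\label{FfromG}
F_r(T,X)=\Big(\frac X2\Big)^\nu\sum_{j\ge0}\frac{(X^2/4)^j}{j!\,\Gamma(j+\beta)}\,\partial_T^jG_r(T).
\end{equation}

\begin{proposition}\label{prop:spectral}
For $\kappa>0$ let $f(\kappa,r)=\sqrt{2/\pi}\,\Re\big(e^{-\I\pi\nu/2}E(-\I\kappa,r)\big)$.
\begin{enumerate}
\item[(a)] We have $f(\kappa,r)=\kappa^\nu u(\kappa^2,r)$, where $u(\lambda,\cdot)$ solves $Hu=\lambda u$, is square integrable at $-\infty$ and is entire in $\lambda$. For $\Re z>0$ and $r\le r'$,
\begin{equation}\label{green}
(H+z^2)^{-1}(r,r')=\sqrt{\pi/2}\,z^{\nu-1}u(-z^2,r)E(z,r').
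\end{equation}
\item[(b)] For fixed $r$ and $\delta>0$, $\psi(z,r)=\O(|z|^{1/2-|\alpha|-\delta})$ as $z\to0$ with $\Re z\ge0$.
\item[(c)] The map $\cF\varphi(\lambda)=(4\lambda)^{-1/4}\int_\R\d r\,f(\sqrt\lambda,r)\varphi(r)$ is unitary from $L^2(\R)$ onto $L^2(\R_+)$, and it turns $H$ into multiplication by $\lambda$.
\item[(d)] For $T>0$, $G_\cdot(T)=\cF^*\mathsf e_T$, where $\mathsf e_T(\lambda)=\lambda^{\alpha/2}e^{-T\lambda}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Equation \eqref{PII} is the compatibility condition of the Flaschka--Newell pair
\begin{equation}\label{lax}
\partial_r\mathbf f=\begin{pmatrix}Q&-\kappa\\ \kappa&-Q\end{pmatrix}\mathbf f,\qquad
\partial_\kappa\mathbf f=M\mathbf f,
\end{equation}
where
\[
M=\begin{pmatrix}\kappa Q+\nu/\kappa&-\kappa^2-r-\frac12(Q^2+Q')\\ \kappa^2+r+\frac12(Q^2-Q')&-\kappa Q-\nu/\kappa\end{pmatrix}.
\]
For $\kappa\ne0$, the first equation says that $Hf_1=\kappa^2f_1$ and $f_2=(Qf_1-f_1')/\kappa$.

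\emph{Behaviour at $-\infty$.}
Since $V\to\infty$ there, the Weyl function of $H$ on $\R_-$ is meromorphic. Multiply the Weyl solution by a real entire function with simple zeros exactly at the poles. This gives solutions $u(\lambda,\cdot)\not\equiv0$ which are square integrable at $-\infty$ and real entire in $\lambda$. Near $-\infty$ we have $(|u|^2)''\ge2(V-\Re\lambda)|u|^2\ge4|u|^2$. So $u$ decays exponentially, locally uniformly in $\lambda$, and then so do $u'$, $\partial_\lambda u$ and $\partial_\lambda u'$. Moreover $u(0,r)$ is a multiple of $\exp\int_0^rQ$.

Thus $\mathbf u=(u,(Qu-u')/\kappa)^{\sf T}$, with $u=u(\kappa^2,r)$, is entire in $\kappa$, with even first and odd second component. By compatibility, $\partial_\kappa\mathbf u-M\mathbf u+\nu\mathbf u/\kappa$ solves the first equation in \eqref{lax}. It decays at $-\infty$, so it equals $\mu(\kappa)\mathbf u$ for a scalar $\mu$. Its first component is odd and entire, hence so is $\mu$. After multiplying $u$ by $\exp(-\int_0^\kappa\mu)$, the vector $\kappa^\nu\mathbf u$ solves both equations in \eqref{lax}.

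\emph{Behaviour at $+\infty$.}
Let $\mathbf f$ be any real solution of \eqref{lax} for $\kappa>0$. Then $f_1=\Re(\gamma(\kappa)E(-\I\kappa,r))$ for a continuous complex function $\gamma$. We claim that $\gamma$ is constant. Put $\theta=\kappa r+\kappa^3/3$ and $g=(f_1+\I f_2)e^{-\I\theta}$. Then $g\to\gamma$ as $r\to\infty$, locally uniformly in $\kappa$, and the second equation in \eqref{lax} reads
\[
\partial_\kappa g=\tfrac\I2Q^2g+\big(\kappa Q+\tfrac\nu\kappa-\tfrac\I2Q'\big)e^{-2\I\theta}\,\ol g.
\]
Integrate over $[\kappa_1,\kappa_2]\subset(0,\infty)$ and let $r\to\infty$. Since $Q,Q'\to0$, the Riemann--Lebesgue lemma gives $\gamma(\kappa_1)=\gamma(\kappa_2)$.

(a) Let $\gamma\neq0$ be the constant which belongs to $\kappa^\nu\mathbf u$. The Wronskian $u'E-uE'$, with $u=u(-z^2,r)$, equals $\ol\gamma z\kappa^{-\nu}=\ol\gamma e^{-\I\pi\nu/2}z^{1-\nu}$ at $z=-\I\kappa$. By uniqueness of analytic functions with given values on a boundary arc, the last expression is valid for $\Re z>0$. The Wronskian is real for $z>0$, so $\gamma\in e^{-\I\pi\nu/2}\R$. Multiplying $u$ by a real constant, we get $\gamma=\sqrt{2/\pi}\,e^{-\I\pi\nu/2}$. Then $f=\kappa^\nu u$, the Wronskian is $\sqrt{2/\pi}\,z^{1-\nu}$, and \eqref{green} follows.

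(b) The real solutions of \eqref{lax} form a two-dimensional space on which $\mathbf f\mapsto\gamma$ is injective, so every $\gamma\in\mathbb C$ occurs. Therefore $E(-\I\kappa,r)$ is the first component of a solution of \eqref{lax}, for $\kappa>0$ and by continuation for $0\le\arg\kappa\le\pi$. The system in $\kappa$ for $(f_1,\kappa f_2)$ has a simple pole at $0$, with triangular residue and eigenvalues $\frac12\pm\alpha$. The bound follows from the Frobenius form of the solutions.

(c) The function $\exp\int_0^rQ$ is not in $L^2$, because $rQ\to\nu>-1/2$. So $0$ is not an eigenvalue. The kernel \eqref{green} is continuous up to $z=-\I\kappa$, where its imaginary part is $\frac\pi{2\kappa}f(\kappa,r)f(\kappa,r')$. By Stone's formula, $\cF$ is an isometry which intertwines bounded functions of $H$ with multiplication operators. Its range is invariant under these operators and $f(\kappa,\cdot)\not\equiv0$ for all $\kappa>0$, so $\cF$ is onto.

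(d) For $T>0$ we can move $\Sigma$ to $\I\R$. At infinity this is allowed by \eqref{jostbound} and the factor $e^{Tz^2}$. At $0$ it is allowed by (b), since $\nu+\frac12-|\alpha|>-1$. The two half-axes give conjugate contributions, and
\[
G_r(T)=\sqrt2\int_0^\infty\d\kappa\,\kappa^\nu e^{-T\kappa^2}f(\kappa,r)=\cF^*\mathsf e_T(r).\qedhere
\]
\end{proof}

The resolvent formula comes from the Marchenko equation for $H$. For the homogeneous Painlev\'e~II equation, this use of inverse scattering goes back to~\cite{AS77}.

\begin{proof}[Proof of Theorem~\ref{thm:resolvent}]
Let $\mathcal H^p$ be the Hardy spaces of $\Re z>0$, and let $\wh v\in\mathcal H^2$ be the Laplace transform of $v\in L^2(\R_+)$. For $z=-\I\kappa$, $\kappa\in\R$, put $\sigma(z)=\exp(2\I\kappa^3/3+2\I\kappa R-\I\pi\nu\operatorname{sgn}\kappa)$. The integral representations of $\Ai$ and $\Gi$ give, as distributions on $\xi>0$,
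\begin{equation}\label{symbol}
\Omega(2R+\xi)=-\int_\R\frac{\d\kappa}{2\pi}\,e^{\I\kappa\xi}\sigma(z),\qquad
\Omega_Rv(\xi)=-\int_\R\frac{\d\kappa}{2\pi}\,e^{\I\kappa\xi}\sigma(z)\wh v(z).
\end{equation}
Write $\mathsf m(z)=\mathsf m(z,R)$. As $|\alpha|<1$, \eqref{jostbound} and Proposition~\ref{prop:spectral}(b) show that $\mathsf m=1+\wh v_0$ for some $v_0\in L^2(\R_+)$. Let $\mathsf t(z)=\sqrt{2\pi}\,z^\nu e^{z^3/3-zR}u(-z^2,R)$. The identity $f=\kappa^\nu u$ says that
\begin{equation}\label{jump}
\mathsf m(-z)+\sigma(z)\mathsf m(z)=\mathsf t(z),\qquad z\in\I\R\setminus\{0\}.
\end{equation}
By \eqref{green}, $\mathsf t(z)\mathsf m(z)=2z\int_0^\infty\d\kappa\,f(\kappa,R)^2/(\kappa^2+z^2)$. This function has positive real part for $\Re z>0$, so it is in the Smirnov class. After multiplication by $z/(1+z)$ its boundary values are bounded, by \eqref{jump}, so this product is bounded. Hence $\mathsf t$ is bounded at infinity. Since $\mathsf t=\O(|z|^\nu)$ at $0$, we get $\mathsf t/(1+z)\in\mathcal H^2$. Thus $\int\d\kappa\,e^{\I\kappa\xi}\mathsf t(z)$ vanishes on $\xi>0$, and the Fourier transform of \eqref{jump} is
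\begin{equation}\label{marchenko}
(\id-\Omega_R)v_0=\Omega(2R+\cdot).
\end{equation}

Suppose that $\Omega_Rv=v$. As $|\sigma|=1$, Plancherel's theorem and \eqref{symbol} force $\wh v(-z)=-\sigma(z)\wh v(z)$ on $\I\R$. Then $\mathsf t\wh v=\mathsf m(-z)\wh v(z)-\mathsf m(z)\wh v(-z)$ is odd on $\I\R$. Since $\mathsf t\wh v/(1+z)\in\mathcal H^1$, the function $\mathsf t\wh v$ is the Poisson integral of its boundary values. So it vanishes on $\R_+$, and $v=0$.

Next, $\Gi(x)=1/(\pi x)+\O(x^{-4})$ as $x\to\infty$, and this expansion can be differentiated. For $s>0$, the operator $C_s$ with kernel $1/(\pi(s+\xi+\zeta))$ satisfies $0\le C_s\le\id$ by Hilbert's inequality. As $\cos\pi\alpha>-1$, the operators $\id+\cos(\pi\alpha)C_s$ have uniformly bounded inverses. Since $\Omega_R+\cos(\pi\alpha)C_1$ is Hilbert--Schmidt, the injective operator $\id-\Omega_R$ is invertible. The inverse stays bounded as $R\to\infty$, because $\Omega_R+\cos(\pi\alpha)C_{2R}\to0$ in norm.

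Finally let $g_1=F^0_{R+\cdot}(-S,X)$, $g_2=F^0_{R+\cdot}(T,Y)$ and $v_i=(\id-\Omega_R)^{-1}g_i$. Denote by $\Omega'_R$ the Hilbert--Schmidt operator with kernel $\Omega'(2R+\xi+\zeta)$. Then $v_i'=g_i'+\Omega_R'v_i\in L^2$, so
\[
\partial_R\langle g_1,v_2\rangle=\langle g_1',v_2\rangle+\langle v_1,g_2'\rangle+2\langle v_1,\Omega_R'v_2\rangle=\int_0^\infty(v_1v_2)'=-v_1(0)v_2(0).
\]
By \eqref{marchenko}, $v_i(0)=g_i(0)+\langle v_0,g_i\rangle$. Inserting $\psi(z,R)=e^{-zR}(1+\wh v_0(z))$ in \eqref{defF}, we see that $v_1(0)=F_R(-S,X)$ and $v_2(0)=F_R(T,Y)$. Since $\langle g_1,v_2\rangle\to0$ as $R\to\infty$, integration in $R$ yields \eqref{defK}.
\end{proof}

\section{Derivation of the correlation kernel}\label{s:finite}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The semigroup property of $p$ and the series of $I_\alpha$ give
\[
\int_0^\infty\d x\,\phi(a;t,x)\phi(b;1-t,x)=\sum_{k\ge0}\frac{(ab/2)^{2k}}{k!\,\Gamma(k+\beta)}.
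\]
Both $\frac a2\partial_a$ and $\frac b2\partial_b$ multiply the $k$th term by $k$. Therefore
\begin{equation}\label{biorth}
\int_0^\infty\d x\,\Phi_n(t,x)\Psi_m(t,x)=\sum_kP_n(k)P_m(k)w(k)=\delta_{nm}.
\end{equation}
Also, $p_{(t-s)/2}$ maps $\Phi_n(s,\cdot)$ to $\Phi_n(t,\cdot)$ and $\Psi_n(t,\cdot)$ to $\Psi_n(s,\cdot)$.

Fix $0<s<t<1$. Give a path from $x$ to $x'$ on $[s,t]$ the measure $p_{(t-s)/2}(x,x')\,\d x\,\d x'$ times the bridge law, and restrict the $N$-fold product to strictly ordered paths. For distinct endpoints, the Karlin--McGregor formula~\cite{KM59} shows that the conditioned bridges have density
\[
\frac{\det[\phi(a_i;s,x_j)]\,\det[\phi(b_i;1-t,x_j')]}{\det\big[\int\d x\,\phi(a_i;t,x)\phi(b_j;1-t,x)\big]}
\]
with respect to this measure. By l'H\^opital's rule, row and column operations and \eqref{biorth}, this tends to
\begin{equation}\label{density}
\det[\Phi_{i-1}(s,x_j)]_{i,j=1}^N\,\det[\Psi_{i-1}(t,x'_j)]_{i,j=1}^N
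\end{equation}
as $a_i\to a$ and $b_i\to b$. The Karlin--McGregor and Andr\'eief formulas with \eqref{biorth} show that \eqref{density} has mass one. So the laws converge in total variation, by Scheff\'e's lemma. The joint density at finitely many times is a product of determinants with Gram matrix \eqref{biorth}, and the Eynard--Mehta theorem~\cite{EM98} gives the kernel.
\end{proof}

We now put $\Phi_n$ in a form suited to asymptotics. Define
\[
\cU\varphi(k)=(-1)^k\sqrt{w(k)}\sum_nP_n(k)\varphi(n),\qquad \gamma_k=\sqrt{\Gamma(k+\beta)/k!}.
\]
The operator $\cU$ is unitary on $\ell^2(\mathbb Z_{\ge0})$, since $w$ has exponential moments. Let
\begin{equation}\label{defg}
g_n(\rho)=P_n(\rho\partial_\rho)e^{-c\rho}=\sum_k\cU_{kn}\gamma_k\rho^k.
\end{equation}
With $\rho=\frac{a(1-t)}{bt}$ and $\xi=\frac{x^2}{2t(1-t)}$ we have
\[
\phi(a;t,x)=2^{-\alpha/2}t^{-\beta}x^\nu e^{-x^2/2t}\sum_j\frac{(c\rho\xi)^je^{-c\rho}}{j!\,\Gamma(j+\beta)}.
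\]
This depends on $a$ only through $c\rho=a^2(1-t)/2t$, so $\frac a2\partial_a$ acts as $\rho\partial_\rho$ at fixed $c$. Further, $(c\rho)^je^{-c\rho}=(-\rho)^j\partial_\rho^je^{-c\rho}$, and $\rho^j\partial_\rho^j$ commutes with $\rho\partial_\rho$. Hence
\begin{equation}\label{Phifromg}
\Phi_n(t,x)=2^{-\alpha/2}t^{-\beta}x^\nu e^{-x^2/2t}\sum_{j\ge0}\frac{(-\rho\xi)^j}{j!\,\Gamma(j+\beta)}\,g_n^{(j)}(\rho).
\end{equation}
The same formula gives $\Psi_n(t,x)$ if $t$ is replaced by $1-t$ and $\rho$ by $1/\rho$.

One of $\rho$ and $1/\rho$ lies outside the open unit disc, where $(\gamma_k\rho^k)$ is not in $\ell^2$. The next lemma, proved in Section~\ref{s:lemmas}, controls $g_n$ there.

\begin{lemma}\label{lem:BW}
Let $\Lambda\ge\max(N-2c,c^{1/3},4)$, $d=\lceil\beta\rceil$ and $\Theta(\rho)=\rho^Ne^{-c(\rho-1/\rho)}$. There is $C=C(\alpha)$ such that for all complex $\rho\ne0$,
\[
\Big(\sum_{n<N}|g_n(\rho)|^2\Big)^{1/2}\le C\Lambda^{\beta/2}(1+\Lambda|\rho-1|)^d\max(1,|\Theta(\rho)|).
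\]
\end{lemma}

Let a tilde denote objects of index $\alpha+1$, with the same $c$. Define
\[
\mathsf av(k)=-\sqrt{k+1}\,v(k+1),\quad \mathsf bv(k)=\sqrt{k+\beta}\,v(k),\qquad
A=\wt\cU^*\mathsf a\,\cU,\quad B=\cU^*\mathsf b\,\wt\cU.
\]
Then $A^*A=\cU^*k\,\cU$ is the Jacobi matrix of $w$. Equation \eqref{dP} below is a form of the discrete Painlev\'e equation of~\cite{SVA12,LDFZ22}. We derive it together with the factorization that we need.

\begin{proposition}\label{prop:dP}
The matrices $A$ and $B$ are upper bidiagonal. There are real numbers $y_n$ such that, with $\tau_n=\tanh\frac{y_{n-1}+y_n}2$,
\begin{equation}\label{entries}
\begin{aligned}
A_{nn}&=\sqrt c\,e^{-y_n/2},& A_{n-1,n}&=-\sqrt{n(1+\tau_n)/2},\\
B_{nn}&=\sqrt c\,e^{y_n/2},& B_{n-1,n}&=-\sqrt{n(1-\tau_n)/2}.
\end{aligned}
\end{equation}
For $n\ge1$ they satisfy
\begin{gather}
4c\sinh y_n=n\tau_n+(n+1)\tau_{n+1}+2\nu,\label{dP}\\
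e^{y_n}+e^{-y_{n-1}}\ge n/c.\label{dineq}
\end{gather}
\end{proposition}

\begin{proof}
From $w(k)=(k+\beta)\wt w(k)$ and $(k+1)w(k+1)=c^2\wt w(k)$ we get
\begin{align*}
A_{mn}&=c\,\langle\wt P_m(k),P_n(k+1)\rangle_{\wt w}=c^{-1}\langle k\wt P_m(k-1),P_n(k)\rangle_w,\\
B_{mn}&=\langle P_m,\wt P_n\rangle_w=\langle(k+\beta)P_m,\wt P_n\rangle_{\wt w}.
\end{align*}
By orthogonality, the only non-zero entries are
\[
A_{nn}=\frac{c\varkappa_n}{\wt\varkappa_n},\quad A_{n-1,n}=-\frac{\wt\varkappa_{n-1}}{c\varkappa_n},\quad
B_{nn}=\frac{\wt\varkappa_n}{\varkappa_n},\quad B_{n-1,n}=-\frac{\varkappa_{n-1}}{\wt\varkappa_n}.
\]
Define $y_n$ by $B_{nn}^2=ce^{y_n}$. Put $\sigma_n^+=A_{n-1,n}^2$, $\sigma_n^-=B_{n-1,n}^2$ and $\sigma_0^\pm=0$. Then $A_{nn}^2=ce^{-y_n}$ and $\sigma_n^+/\sigma_n^-=e^{y_{n-1}+y_n}$ for $n\ge1$. Since $\mathsf a^*\mathsf a=k$, $\mathsf a\mathsf a^*=k+1$ and $\mathsf b^2=k+\beta$, we have $BB^*=A^*A+\beta$ and $B^*B=AA^*+\alpha$. The diagonal entries of these identities are
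\[
2c\sinh y_n=\sigma_n^+-\sigma_{n+1}^-+\beta,\qquad 2c\sinh y_n=\sigma_{n+1}^+-\sigma_n^-+\alpha.
\]
Their difference gives $\sigma_n^++\sigma_n^-=n$ by induction, and hence \eqref{entries}. Their sum is \eqref{dP}.

For \eqref{dineq}, note that $k^2\wt w(k)\le k(k+\beta)\wt w(k)=c^2\wt w(k-1)$. So the polynomial $k\wt P_{n-1}(k-1)$ has norm at most $c$ in $\ell^2(\wt w)$. Its coefficient along $\wt P_n$ is $-\wt\varkappa_{n-1}/\wt\varkappa_n=A_{nn}A_{n-1,n}$. Therefore $ce^{-y_n}n/(1+e^{-y_{n-1}-y_n})\le c^2$, which is \eqref{dineq}.
\end{proof}

\section{Asymptotics}\label{s:asymptotics}

Let
\[
\e=(2c)^{-1/3},\qquad r_n=\e(2c-n),\qquad Q_\e(r_n)=y_n/\e.
\]
Thus $n=\e^{-3}(1-\e^2r_n)$, and \eqref{critical} means that $\e\to0$ and $r_N\to R$. We say that functions on the lattice $\{r_n\}$ converge in $C^1$ if they and their first difference quotients converge locally uniformly. The second difference quotient is denoted by $\Delta_\e$.

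\begin{proposition}\label{prop:coefficients}
As $\e\to0$, $Q_\e\to Q$ in $C^1$.
\end{proposition}

\begin{proof}
We first bound $D=|Q_\e|$. Using $\sinh x\ge x+x^3/6$ and $\tanh x\le x$ for $x\ge0$ in \eqref{dP}, we find at $r_n$
\begin{equation}\label{subsolution}
\tfrac13D^3+2r_{n+1}D-2|\nu|\le\tfrac12(1-\e^2r_{n+1})\Delta_\e D.
\end{equation}
Fix $s\in\R$, let $\e$ be small depending on $s$, and put $\eta(r)=1-(r-s)^2$. For $|r-s|\le1$, \eqref{dP} and $|\tau_n|\le1$ give $D\le2/\e$. Consider a lattice point at which $\eta D$ attains its maximum over $\{\eta>0\}$. If $\eta\le6\e$ there, then $\eta D\le12$. Otherwise $\eta$ changes by a factor of at most $2$ within distance $\e$, and maximality gives
\[
\Delta_\e D\le\eta D\,\Delta_\e(1/\eta)\le80D/\eta^2,
\]
because $(1/\eta)''\le10/\eta^3$. Multiplying \eqref{subsolution} by $\eta^3$, we get $(\eta D)^3\le C(1+|s|)\eta D+C$. In both cases,
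\begin{equation}\label{apriori}
|Q_\e(r)|\le C(1+|s|)^{1/2}\qquad\text{for }|r-s|\le1/2,
\end{equation}
with $C=C(\alpha)$.

We can now expand \eqref{dP}. With $Q_\e^\pm=Q_\e(r\pm\e)$, locally uniformly in $r$,
\[
(1-\e^2r)\Delta_\e Q_\e=4rQ_\e+\tfrac23Q_\e^3+\tfrac1{12}\big((Q_\e+Q_\e^+)^3+(Q_\e+Q_\e^-)^3\big)-4\nu+\O(\e).
\]
So $\Delta_\e Q_\e$ is locally bounded, and $Q_\e$ is precompact in $C^1$. Every limit point $Q_0$ solves \eqref{PII} and is $\O((1+|r|)^{1/2})$ by \eqref{apriori}. Along the corresponding subsequence, \eqref{dineq} reads
\[
2+\e^2(Q_0^2-Q_0')+o(\e^2)\ge2-2\e^2r.
\]
Thus $Q_0$ satisfies \eqref{conditions}, and $Q_0=Q$ by Lemma~\ref{lem:PII}.
\end{proof}

We embed $\ell^2$ isometrically in $L^2(\R)$ and in $L^2(\R_+)$ by
\[
\iota\varphi=\e^{-1/2}\sum_n\varphi(n)\id_{(r_{n+1},r_n]},\qquad
\jmath v=(2\e)^{-1/2}\sum_kv(k)\id_{[2\e k,2\e(k+1))},
\]
and consider the contractions $\cF_\e=\jmath\,\cU\iota^*$.

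\begin{proposition}\label{prop:transform}
Every sequence $\e\to0$ has a subsequence along which $\cF_\e^*\to\varsigma\cF^*$ strongly, for a constant $\varsigma\in\{1,-1\}$.
\end{proposition}

\begin{proof}
For real $\varphi\in C_c^\infty(\R)$ put $\varphi_\e(n)=\e^{1/2}\varphi(r_n)$, so that $\iota\varphi_\e\to\varphi$. By \eqref{entries} and Proposition~\ref{prop:coefficients}, both $\sqrt{2\e}A_{nn}-\e^{-1}$ and $\sqrt{2\e}A_{n-1,n}+\e^{-1}$ converge to $-Q/2$ in $C^1$. Hence $\sqrt{2\e}A$ applied to $(\varphi(r_n))_n$ converges to $\varphi'-Q\varphi$ in $C^1$. Applying $\sqrt{2\e}A^*$, we get
\begin{equation}\label{graph}
\iota(2\e A^*A\varphi_\e)\to H\varphi\quad\text{in }L^2(\R).
\end{equation}
Since $C_c^\infty$ is a core for $H$, the self-adjoint operators $\iota\,\cU^*(2\e k)\,\cU\iota^*$ converge to $H$ in the strong resolvent sense. So for test functions $\varphi,\wt\varphi$ and $\chi\in C_c(0,\infty)$,
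\begin{equation}\label{products}
\sum_k\chi(2\e k)\,\cU\varphi_\e(k)\,\cU\wt\varphi_\e(k)\to\int_0^\infty\d\lambda\,\chi\,\cF\varphi\,\cF\wt\varphi.
\end{equation}

Next we exclude oscillations in $k$. For bounded $r_n$, the entries of $c^{-1/2}(A+B^*)$ in row $n$ and columns $n-1,n,n+1$ are $-1+y_n/2$, $2$ and $-1-y_n/2$, up to $\O(\e^2)$. Since $y_n=\O(\e)$, we get $\|(A+B^*)\varphi_\e\|^2=\O(c\e^4)=\O(\e)$. But $A+B^*=\wt\cU^*(\mathsf a+\mathsf b)\cU$, so $v=\cU\varphi_\e$ satisfies
\[
\sum_k\big|\sqrt{k+\beta}\,v(k)-\sqrt{k+1}\,v(k+1)\big|^2=\O(\e).
\]
For $\lambda_0>0$ it follows that $\sum_{2\e k\ge\lambda_0}|v(k+1)-v(k)|^2=\O(\e^2)$. In other words, the linear interpolation of $\jmath v$ is bounded in the Sobolev space $H^1(\lambda_0,\infty)$.

Take a countable set of test functions which is uniformly dense in $C_c^\infty(-j,j)$ for each integer $j$. Along a subsequence, for each $\varphi$ in this set, $\jmath\,\cU\varphi_\e$ converges locally uniformly on $(0,\infty)$ to a continuous function $\varphi^\sharp$. By \eqref{products}, $\varphi^\sharp\wt\varphi^\sharp=\cF\varphi\,\cF\wt\varphi$. At every $\lambda>0$ some $\cF\varphi$ is non-zero. Hence $\varphi^\sharp=\varsigma\cF\varphi$ with a sign $\varsigma$ which is independent of $\varphi$ and locally constant in $\lambda$, and so constant.

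As $\|\jmath\,\cU\varphi_\e\|\to\|\varphi\|=\|\cF\varphi\|$, the convergence holds in $L^2$. Thus $\cF_\e\to\varsigma\cF$ strongly. The adjoints converge weakly, and then strongly because $\|\cF_\e^*v\|\le\|v\|=\|\cF^*v\|$.
\end{proof}

The computation leading to \eqref{graph} also shows that $2\e AA^*$ converges on test functions to $-\partial_r^2+Q^2-Q'$. Since $AA^*=\wt A^*\wt A+1$, we get $\wt V=Q^2-Q'$, as stated in Remark~\ref{rem:darboux}.

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
The limit will not depend on $\varsigma$, so it suffices to argue along a subsequence as in Proposition~\ref{prop:transform}. Consider the entire $L^2(\R)$-valued functions
\[
G^N(T)=(2\e)^{\beta/2}\,\iota\big(\id_{n<N}\,g_n(1-2\e T)\big)_n,\qquad G^\infty(T)=\id_{(R,\infty)}G_\cdot(T).
\]
For $T>0$, the functions $(2\e)^{\beta/2}\jmath(\gamma_k(1-2\e T)^k)_k$ converge to $\mathsf e_T$ pointwise, by Stirling's formula. Their norms also converge to $\|\mathsf e_T\|$, by
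\begin{equation}\label{binomial}
\sum_k\gamma_k^2x^k=\Gamma(\beta)(1-x)^{-\beta}.
\end{equation}
So they converge in $L^2$. By \eqref{defg}, Proposition~\ref{prop:transform} and Proposition~\ref{prop:spectral}(d), $G^N(T)\to\varsigma G^\infty(T)$ for $T>0$.

Now let $L^2>\max(2,-2R)$ and apply Lemma~\ref{lem:BW} with $\Lambda=L^2/(2\e)$. Since $\log\Theta(e^{-x})=2c\sinh x-Nx$, we have $\Theta(1-2\e T)\to e^{2RT+4T^3/3}$ locally uniformly on $\mathbb C$. Hence $G^N$ is locally bounded on $\mathbb C$, uniformly in $N$. By Vitali's theorem for vector-valued functions,
\begin{equation}\label{Gconv}
G^N\to\varsigma G^\infty\quad\text{locally uniformly on }\mathbb C.
\end{equation}
We also obtain, with $C=C(\alpha)$ and by continuity for all $L^2\ge\max(2,-2R)$,
\begin{equation}\label{Gbound}
\|G^\infty(T)\|\le CL^\beta(1+L^2|T|)^d\max\big(1,|e^{2RT+4T^3/3}|\big),\qquad T\in\mathbb C.
\end{equation}

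Insert $t=t_*+2\ell^2T$ and $x=\ell Y$ in \eqref{Phifromg}. Since $\ell^2=\e t_*(1-t_*)$, we have
\[
\frac t{t_*}=1+2\e(1-t_*)T,\qquad \frac{1-t}{1-t_*}=1-2\e t_*T.
\]
Uniformly in $t_*\in(0,1)$, this gives $\rho=1-2\e(T+\O(\e))$, $\rho\xi/(2\e)=(1+\O(\e))Y^2/4$ and $0\le x^2/2t=\O(\e)Y^2$. For $\Psi_n$ the same holds with $-S$ and $X$ in place of $T$ and $Y$. Using $\alpha+\beta=2\nu$, we find
\[
K_N(S,X;T,Y)=(1+\O(\e))\Big(\frac{XY}4\Big)^\nu\int_\R\d r\,Z^N(-S,X)\,Z^N(T,Y),
\]
where each factor has the form
\[
Z^N(T,Y)=e^{-|\O(\e)|Y^2}\sum_{j\ge0}\frac{((1+\O(\e))Y^2/4)^j}{j!\,\Gamma(j+\beta)}\,(\partial_T^jG^N)(T+\O(\e)).
\]
By \eqref{Gconv} and Cauchy's estimate on circles of radius $1/\delta$, the derivatives converge and are bounded in norm by $C_\delta\,j!\,\delta^j$. So $\|Z^N(T,Y)\|\le C_\delta'e^{\delta Y^2/2}$ for large $N$. By \eqref{FfromG}, $Z^N(T,Y)$ converges in $L^2(\R)$ to $\varsigma(Y/2)^{-\nu}\id_{(R,\infty)}F_\cdot(T,Y)$, uniformly for bounded $T$ and $Y$. These two facts imply both claims.
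\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transitions}]
We have $\sqrt{2\pi z}\,e^{-z}I_\alpha(z)\to1$ as $z\to\infty$ in $|\arg z|\le\pi/3$. Together with \eqref{jostbound}, this gives, as $R\to\infty$,
\[
F_{R+r}(T,R+Y)\to\frac1{2\pi\I}\int_\Sigma\d z\,e^{z^3/3+Tz^2-z(r-Y)}=\Ai^{(T)}(r-Y),
\]
with an error $o(1)e^{-r}$, uniformly for $r\ge0$ and bounded $T,Y$. The same asymptotics of $I_\alpha$ turn $p_{T-S}$ into the Gaussian kernel. This proves \eqref{Airylimit}.

For \eqref{Bessellimit}, let $R=-L^2/2$. The term $p_{T-S}$ is scale invariant. Let $\mathcal Dv(\lambda)=L^{-1}v(\lambda/L^2)$, and consider the orthogonal projections $\Pi_L=\mathcal D^*\cF\id_{(R,\infty)}\cF^*\mathcal D$. We show that $\Pi_L\to\id_{[0,1]}$ strongly. Let $\Pi$ be a limit point in the weak operator topology.

The entire function $\Xi_L(T)=L^{-\beta}\mathcal D^*\cF G^\infty(T/L^2)$ equals $\Pi_L\mathsf e_T$ for $T>0$. By \eqref{Gbound},
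\begin{equation}\label{Xibound}
\|\Xi_L(T)\|\le C(1+|T|)^d\max\big(1,|e^{-T+4T^3/(3L^6)}|\big).
\end{equation}
By Vitali's theorem, for each real $v\in L^2(\R_+)$ the Laplace transform of $\lambda^{\alpha/2}\Pi v$ extends to an entire function bounded by $C\|v\|(1+|T|)^d\max(1,e^{-\Re T})$. By the Paley--Wiener--Schwartz theorem, $\Pi v$ is supported in $[0,1]$. As $\Pi$ is self-adjoint, $\Pi=\Pi\id_{[0,1]}$.

Fix $\delta\in(0,1)$. For large $L$, Lemma~\ref{lem:PII}(a) gives $V(r)-\kappa^2\ge1$ when $r\le R+L$ and $\kappa\le(1-\delta)L$. In this range, the maximum principle yields $|f(\kappa,r)|\le e^{r-R-L}|f(\kappa,R+L)|$. Since $V$ is bounded below, the Feynman--Kac formula gives $\int_0^L\d\kappa\,f(\kappa,r)^2\le e\cdot e^{-H/L^2}(r,r)\le CL$ for all $r$. Therefore
\[
\int_{-\infty}^R\d r\int_0^{(1-\delta)L}\d\kappa\,f(\kappa,r)^2\le CLe^{-2L}.
\]
The left-hand side is the squared Hilbert--Schmidt norm of $(\id-\Pi_L)\id_{[0,(1-\delta)^2]}$. So $\Pi\id_{[0,1]}=\id_{[0,1]}$, and hence $\Pi=\id_{[0,1]}$. Projections which converge weakly to a projection converge strongly.

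By \eqref{Xibound} and Vitali's theorem, $\Xi_L(T)\to\id_{[0,1]}\mathsf e_T$ locally uniformly on $\mathbb C$. Summing the series \eqref{FfromG} as in the previous proof, we get in $L^2(\d\lambda)$
\[
L^{-1/2}\mathcal D^*\cF\big(\id_{(R,\infty)}F_\cdot(T/L^2,Y/L)\big)\to\id_{[0,1]}(\lambda)\,e^{-T\lambda}\sqrt{Y/2}\,J_\alpha(\sqrt\lambda\,Y).
\]
The scalar product of two such vectors gives \eqref{Bessellimit}.
\end{proof}

\section{Convergence of the paths}\label{s:paths}

Fix $I=[T_-,T_+]$. We first compute the law of the paths below a level $L\ge1$, and then remove the cutoff.

Given finitely many paths, let $\omega_{(i)}(T)$ be the $i$th smallest of their values at time $T$, and $\infty$ if there are fewer than $i$ paths. An \emph{$L$-functional} is a measurable function $\cG$ of the sequence $(\omega_{(i)}\wedge L)_{i\ge1}$ with $|\cG|\le1$. Define
\[
\cG_n(\omega_1,\dots,\omega_n)=\sum_{J\subseteq\{1,\dots,n\}}(-1)^{n-|J|}\cG\big((\omega_j)_{j\in J}\big),\qquad E_L=\{\omega:\min_I\omega\le L\}.
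\]
Then $|\cG_n|\le2^n$. Adding a path outside $E_L$ does not change $\cG$, so $\cG_n$ vanishes outside $E_L^n$. Let $\mathsf k_N$ be given by \eqref{pathkernel} with $K_N$ in place of $\wh K_R$.

\begin{proposition}\label{prop:window}
For every $L$-functional and all large $N$,
\begin{equation}\label{expansion}
\mathbf E\,\cG(X^N_1,\dots,X^N_N)=\sum_{n\ge0}\frac1{n!}\int_{E_L^n}\cG_n\det[\mathsf k_N(\omega_i,\omega_j)]_{i,j=1}^n\,\d\W^{\otimes n}.
\end{equation}
The $n$th term is at most $C^nn^{n/2}/n!$ in modulus, with $C$ independent of $N$ and $\cG$. As $N\to\infty$, the series converges to the one with $\mathsf k$, uniformly in $\cG$.
\end{proposition}

\begin{proof}
By \eqref{density}, the rescaled paths in a uniformly random order have law
\begin{equation}\label{signed}
\frac1{N!}\det[\mathsf k_N(\omega_i,\omega_j)]_{i,j=1}^N\,\d\W^{\otimes N}
\end{equation}
restricted to non-intersecting configurations. Without the restriction, \eqref{signed} is a finite signed measure, since $\Phi_n$ and $\Psi_n$ have Gaussian decay.

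On an intersecting configuration, take the first meeting time and the lexicographically first pair of paths which meet then, and exchange these two paths from that time on. This is the Karlin--McGregor involution. It preserves $\W^{\otimes N}$ by the strong Markov property, it preserves $\cG$, and it exchanges two rows of the determinant. So the restriction can be dropped when we integrate $\cG$.

By \eqref{biorth}, $\mathsf k_N$ is the kernel of a projection of rank $N$ on $L^2(\W)$. Integrating out $N-n$ paths therefore turns the $N\times N$ determinant into $(N-n)!$ times the $n\times n$ one. Since $\cG=\sum_J\cG_{|J|}((\omega_j)_{j\in J})$, we obtain \eqref{expansion}.

By Theorem~\ref{thm:kernel} and Hadamard's inequality, for every $\delta>0$,
\[
\big|\det[\mathsf k_N(\omega_i,\omega_j)]_{i,j=1}^n\big|\le C_\delta^nn^{n/2}\prod_{i=1}^ne^{\delta(\omega_i(T_-)^2+\omega_i(T_+)^2)}.
\]
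By the Cauchy--Schwarz inequality and the reversibility of $\W$,
\[
\int_{E_L}e^{\delta(\omega(T_-)^2+\omega(T_+)^2)}\,\d\W\le\int_0^\infty\d X\,X^{2\nu}e^{2\delta X^2}\,\P\big(E_L\bigm|\omega(T_-)=X\big).
\]
Above level $L$ the drift is bounded, so the last probability has Gaussian decay in $X$. As $2\nu>-1$, the integral is finite for small $\delta$. This gives the bound on the terms. By dominated convergence, $\sum_n\frac{2^n}{n!}\int_{E_L^n}|\det\mathsf k_N-\det\mathsf k|\,\d\W^{\otimes n}\to0$, which is the last claim.
\end{proof}

To remove the cutoff we use a monotonicity property, familiar from~\cite{CH14} for Brownian bridges and from~\cite{Wu23} for Bessel bridges. A proof for all $\alpha>-1$ is given in Section~\ref{s:lemmas}.

\begin{lemma}\label{lem:monotone}
Consider $m$ Bessel bridges with strictly ordered positive endpoints, conditioned to avoid each other and to stay below a continuous positive ceiling which lies above their endpoints. The ceiling may be absent. Raising the endpoints and removing the ceiling makes their joint law stochastically larger.
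\end{lemma}

\begin{proposition}\label{prop:tight}
For every $m$, $\displaystyle\lim_{L\to\infty}\limsup_{N\to\infty}\P\big(\max_IX^N_m>L\big)=0$.
\end{proposition}

\begin{proof}
We start with a fixed time $T$. Let $R'>R$, and multiply $a$ and $b$ by a common factor to obtain $a',b'$ with $a'b'=N+R'N^{1/3}$. This factor tends to $1$ and exceeds $1$ for large $N$. So $t_*$ is unchanged and $\ell'/\ell\to1$. By Lemma~\ref{lem:monotone}, which passes to coinciding endpoints, the new paths dominate the old ones.

Let $M>0$ and $L>R'+M$. Theorem~\ref{thm:kernel} for the new paths shows that $\limsup_N\P(X^N_m(T)>L)$ is at most the probability that the determinantal process with kernel $\wh K_{R'}(T,\cdot\,;T,\cdot)$ has fewer than $m$ points in $[R'-M,R'+M]$. By \eqref{Airylimit}, as $R'\to\infty$ this tends to the probability that the Airy point process has fewer than $m$ points in $[T^2-M,T^2+M]$. That process has infinitely many points almost surely, so the last probability vanishes as $M\to\infty$. Hence $X^N_m(T)$ is tight.

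Now condition on the values of all paths at $T_\pm$ and on $X^N_{m+1},\dots,X^N_N$. On the event that $X^N_m(T_-),X^N_m(T_+)\le L'$, Lemma~\ref{lem:monotone} shows that the first $m$ paths are dominated on $I$ by $m$ non-intersecting Bessel bridges which start and end at $L'+1,\dots,L'+m$. Their law does not depend on $N$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
By Proposition~\ref{prop:window}, the laws of $(X^N_i\wedge L)_{i\le m}$ form a Cauchy sequence in total variation. By Proposition~\ref{prop:tight}, so do the laws of $(X^N_i)_{i\le m}$. The limits are consistent in $m$ and $I$, and they depend only on $\alpha$ and $R$. They define the ensemble $\cX$, and (a) holds. Strict ordering is preserved by limits in total variation.

Property (c) says that the law of the first $m'>m$ curves on any compact interval $I'\supseteq I$ is invariant under a certain resampling kernel. By Brownian scaling, the law of $X^N$ is invariant under this same kernel for all large $N$. Such invariance is also preserved by limits in total variation.

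If $\cG$ is the indicator of $\{\min_I\omega_{(m)}<L\}$, then $\cG_n=0$ for $n<m$. By Proposition~\ref{prop:window}, $\P(\min_IX^N_m<L)\to0$ as $m\to\infty$, uniformly in large $N$. By (a), the same holds for $\cX$. So the expectation of every $L$-functional converges to its expectation under $\cX$, which is therefore given by \eqref{expansion} with $\mathsf k$.

Take $\cG=\prod_j(1-\id_{E^h}(\omega_j))$ with $L>\sup h$. The set $E^h$ is open, and $\cG_n=(-1)^n\id_{(E^h)^n}$. This gives (d). Finally take $\cG=\prod_{j,l}(1-\chi_l(\omega_j(T_l)))$, for finitely many times $T_l$ and measurable $0\le\chi_l\le1$ supported in $[0,L)$. For finite $N$ its expectation is a Fredholm determinant of the extended kernel. By Theorem~\ref{thm:kernel} and Hadamard's inequality, it converges to the corresponding determinant of $\wh K^{\rm ext}_R$. This is (b).
\end{proof}

\section{Proof of lemmas}\label{s:lemmas}

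\begin{proof}[Proof of Lemma~\ref{lem:PII}]
(a) As $r\to-\infty$, $Q\sim\sqrt{2|r|}$, so \eqref{PII} gives $Q''=o(|r|^{3/2})$. Taylor's formula with step $|r|^{-1/2}$ yields $Q'=o(|r|)$, and so $V\sim2|r|$.

As $r\to\infty$, the function $g=Q-\nu/r$ tends to $0$ and satisfies $g''=4rg+\O(r^{-3})$. Comparison with $\pm Cr^{-4}$ by the maximum principle gives $g=\O(r^{-4})$. Then $g''=\O(r^{-3})$, and $g'=\O(r^{-3})$ by Taylor's formula. This proves (a).

(b) For any solution of \eqref{PII}, the function $Z=Q^2-Q'+2r$ satisfies
\begin{equation}\label{Zeq}
Z'=4\beta-2QZ.
\end{equation}
So $Z\exp(2\int_0^rQ)$ is increasing. For the Hastings--McLeod solution it tends to $0$ at $-\infty$, and \eqref{conditions} follows.

Now let $Q_1,Q_2$ be two solutions which satisfy \eqref{conditions}. By \eqref{PII} and Taylor's formula with step $(1+|r|)^{-1/2}$, we have $Q_i'=\O(1+|r|)$, hence $Z_i\le C(1+|r|)$. Also $Z_i>0$, since a zero would be a minimum with derivative $4\beta>0$. Eliminating $Q_i$ by \eqref{Zeq}, we find that $g_i=\log Z_i$ solves
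\[
g''+\tfrac12(g')^2=2e^g-8\beta^2e^{-2g}-4r.
\]
Put $\zeta=g_1-g_2$ and $\mu=\sqrt{Z_1Z_2}$. The variable $s=\int_0^r\d r'/\mu$ ranges over all of $\R$, because $\mu\le C(1+|r|)$. Subtracting the two equations gives
\[
\frac{\d^2\zeta}{\d s^2}=4\mu^3\sinh(\zeta/2)+16\beta^2\sinh\zeta.
\]
Suppose that $\zeta>0$ at some point, and follow $s$ in a direction in which the derivative at that point is non-negative. Then $\zeta$ increases and $\d^2\zeta/\d s^2\ge16\beta^2\sinh\zeta$, so $\zeta$ blows up at a finite value of $s$. This is impossible, hence $\zeta\le0$. By symmetry $Z_1=Z_2$, and $Q_1=Q_2$ by \eqref{Zeq}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:BW}]
It suffices to bound $g=\sum_{n<N}\varphi(n)g_n$ for unit vectors $\varphi$. By \eqref{defg}, $e^{c\rho}g(\rho)$ is a polynomial of degree less than $N$. By \eqref{binomial} and the Cauchy--Schwarz inequality, $|g(\rho)|^2\le\Gamma(\beta)(1-|\rho|^2)^{-\beta}$ in the unit disc. Consider the closed curve
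\[
\mathcal C=\{e^{-s(\theta)+\I\theta}:|\theta|\le\pi\},\qquad s(\theta)=\frac1{\Lambda+\Lambda^3\theta^2}\le\frac14.
\]
At a point with argument $\theta$ on or inside $\mathcal C$, we have $1-|\rho|^2\ge s(\theta)$, so
\begin{equation}\label{inside}
|g(\rho)|\le C\Lambda^{\beta/2}(1+\Lambda^2\theta^2)^{\beta/2}.
\end{equation}
Since $|\theta|\le\pi|\rho-1|$, this proves the lemma for such points.

On $\mathcal C$, using $s\le\sinh s\le2s$ and $1-\cos\theta\le\theta^2/2$,
\[
-\log|\Theta|=Ns-2c\sinh s\cos\theta\le(N-2c)s+2c\theta^2s\le2.
\]
The point $\rho_0=1-2/\Lambda\ge1/2$ lies inside $\mathcal C$. Let $h(\rho)=\Lambda(1-\rho_0/\rho)$. On $\mathcal C$ we have $1-1/\Lambda\le|\rho|\le1$, so
\[
|h|^2\ge\Lambda^2\big((|\rho|-\rho_0)^2+4|\rho|\rho_0\sin^2(\theta/2)\big)\ge1+\Lambda^2\theta^2/\pi^2.
\]
The function $g/(\Theta h^d)=\rho^{-N}e^{-c/\rho}h^{-d}\cdot e^{c\rho}g$ is holomorphic outside $\mathcal C$, including at $\infty$. By \eqref{inside} and the last two displays, it is bounded by $C\Lambda^{\beta/2}$ on $\mathcal C$. By the maximum principle, the same bound holds outside $\mathcal C$. There $|h|\le2(2+\Lambda|\rho-1|)$, and the lemma follows.
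\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:monotone}]
We use Holley's inequality in the form of~\cite{KR80}: if two probability densities on $\R_+^n$ satisfy $\mu'(x\vee x')\mu(x\wedge x')\ge\mu'(x')\mu(x)$ for all $x,x'$, then $\mu'$ dominates $\mu$ stochastically.

First impose the constraints only on a dyadic grid of times. Let $\mu$ and $\mu'$ be the densities of the grid values for the original and for the modified data. Each is a product of kernels $p_t$ and of the indicator of the constraints. The kernel $p_t$ has non-negative $2\times2$ minors~\cite{KM59}. If $x$ and $x'$ satisfy their respective constraints, then so do $x\wedge x'$ and $x\vee x'$. Hence Holley's condition holds.

As the grid is refined, the conditioning events decrease, up to null sets, to the event that the weak inequalities hold at all times. It remains to see that touching without crossing has probability zero. For two of the paths, consider two independent Bessel processes started at the same point. Their laws at positive times have no atoms, so by symmetry and Blumenthal's $0$--$1$ law each exceeds the other at arbitrarily small times. The claim for bridges follows from the strong Markov property and local absolute continuity. For the ceiling, apply the result obtained so far to the ceiling lowered by $\delta$, with the weak inequality, and let $\delta\downarrow0$. These events increase to the one with the strict inequality.

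In both limits the conditioned laws converge in total variation, so the domination is preserved.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AS77} M.J.~Ablowitz and H.~Segur, Exact linearization of a Painlev\'e transcendent, \emph{Phys. Rev. Lett.} 38 (1977).

\bibitem{AFvM13} M.~Adler, P.L.~Ferrari and P.~van Moerbeke, Nonintersecting random walks in the neighborhood of a symmetric tacnode, \emph{Ann. Probab.} 41 (2013).

\bibitem{BCR15} A.~Borodin, I.~Corwin and D.~Remenik, Multiplicative functionals on ensembles of non-intersecting paths, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 51 (2015).

\bibitem{CK08} T.~Claeys and A.B.J.~Kuijlaars, Universality in unitary random matrix ensembles when the soft edge meets the hard edge, \emph{Contemp. Math.} 458 (2008), arXiv:math-ph/0701003.

\bibitem{CKV08} T.~Claeys, A.B.J.~Kuijlaars and M.~Vanlessen, Multi-critical unitary random matrix ensembles and the general Painlev\'e II equation, \emph{Ann. of Math.} 168 (2008), arXiv:math-ph/0508062.

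\bibitem{CH14} I.~Corwin and A.~Hammond, Brownian Gibbs property for Airy line ensembles, \emph{Invent. Math.} 195 (2014).

\bibitem{D13} S.~Delvaux, Non-intersecting squared Bessel paths at a hard-edge tacnode, \emph{Comm. Math. Phys.} 324 (2013), arXiv:1204.4430.

\bibitem{DKZ11} S.~Delvaux, A.B.J.~Kuijlaars and L.~Zhang, Critical behavior of non-intersecting Brownian motions at a tacnode, \emph{Comm. Pure Appl. Math.} 64 (2011).

\bibitem{DV15} S.~Delvaux and B.~Vet\H o, The hard edge tacnode process and the hard edge Pearcey process with non-intersecting squared Bessel paths, \emph{Random Matrices Theory Appl.} 4 (2015), arXiv:1412.0831.

\bibitem{EM98} B.~Eynard and M.L.~Mehta, Matrices coupled in a chain. I. Eigenvalue correlations, \emph{J. Phys. A} 31 (1998).

\bibitem{FV17} P.L.~Ferrari and B.~Vet\H o, The hard-edge tacnode process for Brownian motion, \emph{Electron. J. Probab.} 22 (2017), arXiv:1608.00394.

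\bibitem{FV21} P.L.~Ferrari and B.~Vet\H o, Fluctuations of the Arctic curve in the tilings of the Aztec diamond on restricted domains, \emph{Ann. Appl. Probab.} 31 (2021).

\bibitem{FN80} H.~Flaschka and A.C.~Newell, Monodromy- and spectrum-preserving deformations I, \emph{Comm. Math. Phys.} 76 (1980).

\bibitem{HM80} S.P.~Hastings and J.B.~McLeod, A boundary value problem associated with the second Painlev\'e transcendent and the Korteweg--de Vries equation, \emph{Arch. Rational Mech. Anal.} 73 (1980).

\bibitem{Joh13} K.~Johansson, Non-colliding Brownian motions and the extended tacnode process, \emph{Comm. Math. Phys.} 319 (2013).

\bibitem{KM59} S.~Karlin and J.~McGregor, Coincidence probabilities, \emph{Pacific J. Math.} 9 (1959).

\bibitem{KR80} S.~Karlin and Y.~Rinott, Classes of orderings of measures and related correlation inequalities I, \emph{J. Multivariate Anal.} 10 (1980).

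\bibitem{LDFZ22} X.~Li, A.~Dzhamay, G.~Filipuk and D.~Zhang, Recurrence relations for the generalized Laguerre and Charlier orthogonal polynomials and discrete Painlev\'e equations on the $D_6^{(1)}$ Sakai surface, arXiv:2202.11263.

\bibitem{LW17} K.~Liechty and D.~Wang, Nonintersecting Brownian bridges between reflecting or absorbing walls, \emph{Adv. Math.} 309 (2017), arXiv:1608.08712.

\bibitem{LYZ24} J.~Liu, L.~Yao and L.~Zhang, Large gap asymptotics of the hard edge tacnode process, arXiv:2412.12920.

\bibitem{PS02} M.~Pr\"ahofer and H.~Spohn, Scale invariance of the PNG droplet and the Airy process, \emph{J. Stat. Phys.} 108 (2002).

\bibitem{SVA12} C.~Smet and W.~Van Assche, Orthogonal polynomials on a bi-lattice, \emph{Constr. Approx.} 36 (2012).

\bibitem{TW04} C.A.~Tracy and H.~Widom, Differential equations for Dyson processes, \emph{Comm. Math. Phys.} 252 (2004).

\bibitem{Wu23} X.~Wu, The Bessel line ensemble, \emph{Electron. J. Probab.} 28 (2023).

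\end{thebibliography}
\end{document}
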